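\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\uZ}{\mathrm{u}\mathbb{Z}}
\newcommand{\uR}{\mathrm{u}\mathbb{R}}
\newcommand{\uC}{\mathrm{u}\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bals}{\mathrel{\nabla}}
\newcommand{\uabs}[1]{\left|#1\right|_{\oplus}}
\DeclareMathOperator{\ud}{ud}
\DeclareMathOperator{\uRe}{uRe}
\DeclareMathOperator{\uIm}{uIm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
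\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}

\title{Multisoliton and Breather Solutions of the Commutative and Noncommutative Ultradiscrete sine-Gordon Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kondo introduced commutative and noncommutative ultradiscrete sine-Gordon equations over the symmetrized max-plus algebra. He obtained signed solutions with at most two solitons, in the noncommutative case for $2\times2$ matrices, and left the breather open. We give the signed $n$-soliton solution in closed form for every $n$, every matrix size $N$ and amplitudes of any rank, in general position. It comes from a cancellation-free expansion of all minors of the discrete solution. For solitons running along the two lattice directions, the formula becomes a max-plus convolution of a function of $l$ and a function of $m$, with a quadratic coupling. The known product form is its weak-coupling case, and for $N\ge2$ there are also collisions with arbitrarily large phase shifts. We exhibit two signed 3-soliton solutions which agree on a half-plane and differ afterwards, so the noncommutative equation has no deterministic evolution even on multisolitons. For the commutative equation we obtain solutions with any number of kinks and breathers.
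\end{abstract}

\section{Introduction}

\subsection{Ultradiscrete sine-Gordon equations and their problems}

Ultradiscretization~\cite{TTMS} replaces each quantity in a difference equation by its exponential growth rate. If the symmetrized max-plus algebra $\uR$ is used~\cite{BCOQ,DD}, the sign is retained as well, and equalities become balance relations $\bals$. Our notation for $\uR$ and its complex version $\uC$ is collected in Appendix~\ref{apd}.

Write $f_{,l}=f(l+1,m)$ and $f_{,m}=f(l,m+1)$. The discrete sine-Gordon equation (dsG)~\cite{DJM,Hirota} consists of
\begin{equation}\label{dsG}
(1-\delta)\tau\tau_{,lm}=\tau_{,l}\tau_{,m}-\delta\sigma_{,l}\sigma_{,m}
\end{equation}
and the equation with $\tau$ and $\sigma$ exchanged. From it Kondo~\cite{Kondo} derived, for $\delta\to0$, the ultradiscrete equation (udsG)
\begin{equation}\label{udsG}
TT_{,lm}\bals T_{,l}T_{,m}\ominus DS_{,l}S_{,m},\qquad SS_{,lm}\bals S_{,l}S_{,m}\ominus DT_{,l}T_{,m}.
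\end{equation}
He also introduced versions for $N\times N$ matrices, which we call ncdsG and ncudsG:
\begin{gather}
w_{,lm}w_{,m}^{-1}-w_{,l}w^{-1}+\delta\big(v_{,m}w^{-1}-w_{,lm}v_{,l}^{-1}\big)=0,\label{ncdsG}\\
W_{,lm}W_{,m}^{-1}\ominus W_{,l}W^{-1}\oplus D\big(V_{,m}W^{-1}\ominus W_{,lm}V_{,l}^{-1}\big)\bals-\infty.\label{ncudsG}
\end{gather}
Each is accompanied by the equation with the two unknowns exchanged. In \eqref{ncudsG}, $W^{-1}$ means $(\det W)^{-1}\adj W$.

The difficulty in solving these relations is cancellation. When the largest terms of a sum have opposite signs, the sum is balanced and does not determine the limit. Multisoliton solutions of ncdsG are given in~\cite{Kondo} by quasideterminants, which contain nested inverses, and signed solutions of ncudsG were extracted only for $N=2$ and at most two solitons. The 2-soliton solution found there is a function of $l$ times a function of $m$. Deterministic evolution was shown for some solutions of udsG, and the ultradiscretization of the breather was left open. We know of no later work that settles these points.

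Several neighbouring results should be mentioned. Isojima et al.~\cite{IMNS} gave an earlier, different ultradiscretization of dsG, and oscillatory counterparts of breathers were constructed in that setting in~\cite{IKS}. Breathers of dsG itself are treated in~\cite{HS,Kondo}. Field and Ormerod~\cite{FO} ultradiscretized a matrix Painlev\'e equation, using nonnegative monomial matrices to avoid subtraction. Dimakis and M\"uller-Hoissen~\cite{DMH} studied a tropical limit of matrix solitons in which a scalar $\tau$ function is tropicalized and the polarizations remain ordinary matrices. Li and Nimmo~\cite{LN} computed the collision of two kinks of the continuous matrix equation. Here every matrix entry is ultradiscretized, together with its sign.

\subsection{Contents of the paper}

Section~\ref{sec:comm} treats udsG and gives solutions with any number of kinks and breathers (Theorem~\ref{thm:br}).

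Section~\ref{sec:ncd} expands every minor of the $n$-soliton solution of ncdsG as a sum of products. Section~\ref{sec:ncud} contains the main result, Theorem~\ref{thm:main}, which is the signed $n$-soliton formula for all $n$ and $N$. The determinant of $W$ can be balanced for such a solution, and then $W^{-1}$ is undefined. We therefore prove the equation with the limits of $w^{-1}$ and $v^{-1}$ in place of $W^{-1}$ and $V^{-1}$. We also give, for all $n$ and $N$, families for which \eqref{ncudsG} holds literally at every point. One of them has $n$ different velocities. We then describe collisions (Theorem~\ref{thm:sep}) and prove that time evolution is not deterministic (Theorem~\ref{thm:nondet}).

Section~\ref{sec:concl} lists what remains open.

\section{Discrete and ultradiscrete sine-Gordon equations}\label{sec:comm}

All parameters are functions of the ultradiscretization parameter $s$. They belong to the field $\K$ of Appendix~\ref{apd} or, in this section, to $\K(i)$. The signed limit of $f$ is $\ud f$, and $\deg f=\uabs{\ud f}$ is its growth rate.

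\subsection{Discrete sine-Gordon equation}

\subsubsection{$n$-soliton solution}

Put $\delta=ab$ and
\begin{equation}\label{pq}
p_j=\frac{1+a\lambda_j}{1-a\lambda_j},\qquad q_j=\frac{\lambda_j+b}{\lambda_j-b},\qquad f_j=p_j^lq_j^mc_j .
\end{equation}
The classical soliton solution of dsG~\cite{DJM,Hirota} is
\begin{equation}\label{hirota}
\tau=\sum_{U}\ \prod_{j\in U}f_j\prod_{\substack{i,j\in U\\ i<j}}\Big(\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\Big)^2,\qquad \sigma=\tau\big|_{c_j\mapsto-c_j},
\end{equation}
where $U$ runs over all sets of solitons. A proof is included in Remark~\ref{rem:hirota}.

\subsubsection{Kinks and breathers}

Take $a=1$ and $b=\delta\in\K^\times$ with $\deg\delta<0$. We consider $n$ waves. Wave $j$ has a direction $x_j\in\{l,m\}$ and real parameters $P_j>0$, $C_j$, $\theta_j$, $\varphi_j$. Waves of the same direction have different $P_j$. We write $i\succ j$ if $x_i=x_j$ and $P_i>P_j$.

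Put $z_j=e^{P_js+i\theta_j}$. To wave $j$ we attach the soliton with amplitude $ie^{C_js+i\varphi_j}$ and with $p=z_j$ if $x_j=l$, or $q=z_j$ if $x_j=m$. Thus $\lambda=(z_j-1)/(z_j+1)$ in the first case, and $\lambda=\delta(z_j+1)/(z_j-1)$ in the second. There are two kinds of waves.
\begin{itemize}
\item A \emph{kink} has $\theta_j,\varphi_j\in\{0,\pi\}$ and consists of this soliton alone.
\item A \emph{breather} has $0<\theta_j<\pi$ and contains a second soliton, with $(\theta_j,\varphi_j)$ replaced by $(-\theta_j,-\varphi_j)$.
\end{itemize}

\subsection{Ultradiscrete sine-Gordon equation}

\subsubsection{Multi-kink-breather solution}

Let $\sgn t$ be $0$ for $t>0$ and $\ominus0$ for $t<0$. Define elements of $\uC$ by
\begin{gather*}
B_j(0,x)=0,\qquad B_j(1,x)=\sgn\cos(\theta_jx+\varphi_j)\otimes(C_j+P_jx)\otimes I,\\
B_j(2,x)=2C_j+2P_j(x-1).
\end{gather*}
Let $k=(k_1,\dots,k_n)$, where $k_j\in\{0,1\}$ for a kink and $k_j\in\{0,1,2\}$ for a breather. Put $|k|=\sum k_j$ and
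\[
T_k=\bigotimes_{j=1}^nB_j\Big(k_j,\ x_j-2\sum_{i\succ j}k_i\Big).
\]

\begin{Theorem}\label{thm:br}
Assume that
\begin{itemize}
\item[\rm(a)] $\cos(\theta_jx+\varphi_j)\ne0$ for all $j$ and all $x\in\Z$;
\item[\rm(b)] at each lattice point, the absolute values of the $T_k$ are pairwise different.
\end{itemize}
Then
\[
T=\bigoplus_kT_k,\qquad S=\bigoplus_k(\ominus0)^{|k|}T_k
\]
are signed, are the limits of $\tau$ and $\sigma$, and solve udsG with $D=\ud\delta$.

Condition {\rm(b)} holds for $(C_1,\dots,C_n)$ outside a countable union of hyperplanes. It also holds if $P_j\in3^n\Z$ and $C_j\equiv3^{j-1}\pmod{3^n}$ for all $j$.
\end{Theorem}

\begin{proof}
Let $\tau_k$ be the part of \eqref{hirota} in which $U$ contains exactly $k_j$ solitons of wave $j$ for each $j$. Complex conjugation exchanges the two solitons of each breather, so $\tau_k\in i^{|k|}\K$.

A soliton of direction $l$ has $q\sim1$, and one of direction $m$ has $p\sim1$. For two solitons of different directions, the interaction factor in \eqref{hirota} tends to $1$. For two of the same direction, with parameters $z$ and $z'$, it equals $\big((z-z')/(1-zz')\big)^2$. This is asymptotic to $z^{-2}$ if $\deg z<\deg z'$, and to $-4e^{-2P_js}\sin^2\theta_j$ if $z'=\bar z=\bar z_j$.

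Hence all terms of $\tau_k$ have the same growth rate, and the sum of their leading parts factorizes over the waves. With $x=x_j-2\sum_{i\succ j}k_i$, the factor of wave $j$ for $k_j=0,1,2$ is
\[
1,\qquad i\,g_j\cos(\theta_jx+\varphi_j)\,e^{(C_j+P_jx)s},\qquad 4\sin^2\theta_j\;e^{2(C_j+P_j(x-1))s},
\]
respectively. Here $g_j=1$ for a kink and $g_j=2$ for a breather. By (a) no factor vanishes, so $\ud\tau_k=T_k$.

By (b), the real and imaginary parts of $T$ and $S$ are signed. Since $\tau=\sum\tau_k$ and $\sigma=\sum(-1)^{|k|}\tau_k$, Lemma~\ref{lem:cover} gives $T=\ud\tau$ and $S=\ud\sigma$. The same lemma turns \eqref{dsG} into \eqref{udsG}, because $\ud(1-\delta)=0$.

Finally, the absolute value of $T_k$ is $\sum k_jC_j$ plus an integer combination of the $P_j$. Different $k$ give different linear forms in the $C_j$. In the integer case, the ternary digits of the residue modulo $3^n$ are the $k_j$.
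\end{proof}

\subsubsection{Breather solution}

We have $\sigma=\bar\tau$, so $w=\tau/\sigma$ has modulus one and the sine-Gordon field $u=(2/i)\log w$ is real. If $T=T'\oplus T''I$, then (b) gives $\uabs{T'}\ne\uabs{T''}$, and hence
\[
W=\ud w=\frac{(T'^2\ominus T''^2)\oplus T'T''I}{T'^2\oplus T''^2}.
\]
For a single breather of direction $l$, put $y=C+P(l-1)$. Then $T'=\max(0,2y)$ and $\uabs{T''}=y+P$, so
\[
\uRe W=\begin{cases}\ominus0,&|y|<P,\\ 0,&|y|>P,\end{cases}\qquad
\uIm W=\sgn\cos(\theta l+\varphi)\otimes\big(-\big|\,|y|-P\,\big|\big).
\]
This is a localized packet. Its envelope decays linearly on both sides, and its sign oscillates with the arbitrary frequency $\theta$.

\begin{Remark}
The breather of~\cite{Kondo} is at rest: $p_1=q_2=\bar p_2$. This forces $|\lambda_1|^2=\delta$, so all $p_j$ and $q_j$ tend to $1$ and the exponential envelope is lost. The envelope survives in Theorem~\ref{thm:br} because the breather moves along a lattice direction.
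\end{Remark}

\section{Noncommutative discrete and ultradiscrete sine-Gordon equations}

The \emph{data} of an $n$-soliton solution are $a,b\in\K^\times$, distinct $\lambda_1,\dots,\lambda_n\in\K^\times$, and $c_1,\dots,c_n\in\Mat(N,\K)$. We assume $\lambda_i+\lambda_j\ne0$, $a\lambda_j\ne\pm1$ and $\lambda_j\ne\pm b$. We keep $\delta=ab$ and \eqref{pq}. Matrix entries carry superscripts, $g_{X,Y}$ is the submatrix of $g$ with rows $X$ and columns $Y$, and $[N]=\{1,\dots,N\}$.

\subsection{Noncommutative discrete sine-Gordon equation}\label{sec:ncd}

\subsubsection{$n$-soliton solution}

Define block matrices with $N\times N$ blocks by
\[
\Lambda=\diag(\lambda_j1_N),\qquad F=\diag(f_j),\qquad M=\Big(\frac{2\lambda_if_i}{\lambda_i+\lambda_j}\Big)_{i,j=1}^n,
\]
and let $E$ be the column of $n$ unit blocks. For $\e=\pm1$ put
\begin{equation}\label{w}
\tau^\e=\det(1+\e M),\qquad w^\e=1-2\e E^t(1+\e M)^{-1}FE .
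\end{equation}
Formulas of this kind are standard~\cite{LN,NAH,XZZ}. We verify the one we need by the Cauchy matrix method of~\cite{NAH}.

\begin{Proposition}\label{prop:sol}
If $\tau^+$ and $\tau^-$ vanish nowhere, then $\det w^\e=\tau^{-\e}/\tau^\e$, and $(w,v)=(w^+,w^-)$ solves ncdsG.
\end{Proposition}

\begin{proof}
With $R=2\Lambda FE$ we have $\Lambda M+M\Lambda=RE^t$. Therefore
\[
1+\e M-2\e FEE^t=\Lambda^{-1}(1-\e M)\Lambda,
\]
which gives the determinant.

We also have $(1-a\Lambda)M_{,l}=(1+a\Lambda)M$ and $(\Lambda-b)M_{,m}=(\Lambda+b)M$. Together these relations give
\begin{align*}
\Lambda(1+\e M)&=(1-\e M)\Lambda+\e RE^t,\\
(1+\e M_{,l})(1+a\Lambda)&=(1+a\Lambda)(1+\e M)+\e aR_{,l}E^t,\\
(1+\e M_{,m})(\Lambda+b)&=(\Lambda+b)(1-\e M)+\e R_{,m}E^t .
\end{align*}
Put $y^\e=E^t(1+\e M)^{-1}$ and $g^\e=y^\e R$. The first line yields
\[
E^t\Lambda(1+\e M)^{-1}=y^{-\e}\Lambda-\e g^{-\e}y^\e .
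\]
Multiply the second line by $y^\e_{,l}$ on the left and $(1+\e M)^{-1}$ on the right. Multiply the third by $y^\e_{,m}$ on the left and $(1-\e M)^{-1}$ on the right. We obtain
\begin{align*}
y^\e_{,l}(1+a\Lambda)&=u^\e y^\e+ay^{-\e}\Lambda,& u^\e&=1-\e a(g^{-\e}+g^\e_{,l}),\\
y^\e_{,m}(\Lambda+b)&=y^\e\Lambda+bz^\e y^{-\e},& z^\e&=1-\e b^{-1}(g^\e_{,m}-g^\e).
\end{align*}
Now multiply on the right by $2FE$. Using $2y^\e FE=\e(1-w^\e)$, $(1+a\Lambda)F=(1-a\Lambda)F_{,l}$ and $(\Lambda+b)F=(\Lambda-b)F_{,m}$, we find
\[
w^\e_{,l}=u^\e w^\e,\qquad w^\e_{,m}=z^\e w^{-\e}.
\]
Thus ncdsG reads $u^\e_{,m}-u^\e=ab\,(z^\e_{,l}-z^{-\e})$, and this follows at once from the definitions of $u^\e$ and $z^\e$.
\end{proof}

\begin{Remark}\label{rem:darboux}
This is the $n$-fold Darboux transform of the vacuum in~\cite{Kondo}. The quasideterminant given there equals $\pi(0)/\prod_j(-\lambda_j)$, where $\pi$ is the monic matrix polynomial of degree $n$ with $\pi(\lambda_k)+\pi(-\lambda_k)\tilde f_k=0$ for all $k$, and $\tilde f_k$ are the plane waves of~\cite{Kondo}. If $y^+=(y_1,\dots,y_n)$, then
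\[
\pi(z)=\prod_j(z-\lambda_j)\cdot\Big(1+\sum_j\frac{2\lambda_jy_jf_j}{z-\lambda_j}\Big)
\]
satisfies these conditions when $f_k=\tilde f_k\prod_{j\ne k}(\lambda_j+\lambda_k)/(\lambda_j-\lambda_k)$, and it gives $w^+$.
\end{Remark}

\subsubsection{Expansion of minors}

Let $\Gamma=(\Gamma_{ij})_{i,j=0}^n$ be the bordered Cauchy matrix with $\Gamma_{ij}=\lambda_i/(\lambda_i+\lambda_j)$ for $i,j\ge1$, and with all entries of row $0$ and column $0$ equal to $1$.

For $\cI\subset\{0,\dots,n\}\times[N]$ put
\[
\cI_j=\{\alpha:(j,\alpha)\in\cI\},\qquad \cI^\alpha=\{j:(j,\alpha)\in\cI\}.
\]
Let $(-1)^{\cI}$ be $-1$ raised to the number of pairs $(i,\alpha),(j,\beta)\in\cI$ with $i<j$ and $\alpha>\beta$. A \emph{configuration} with boundary $(X,Y)$ is a pair $(\cI,\cJ)$ of such sets with
\[
\cI_0=X,\qquad\cJ_0=Y,\qquad|\cI_j|=|\cJ_j|=:r_j\ \ \text{for all }j,\qquad|\cI^\alpha|=|\cJ^\alpha|\ \ \text{for all }\alpha.
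\]
Its weight is
\begin{equation}\label{weight}
\omega^\e(\cI,\cJ)=(-1)^{\cI}(-1)^{\cJ}\prod_{j=1}^n\big(2\e p_j^lq_j^m\big)^{r_j}\det(c_j)_{\cJ_j,\cI_j}\ \prod_{\alpha=1}^N\det\Gamma_{\cI^\alpha,\cJ^\alpha}.
\end{equation}

Each minor of $\Gamma$ is a single nonzero product. For $U,U'\subset\{1,\dots,n\}$ put
\[
\kappa(U,U')=\frac{\prod_{i<j\text{ in }U}(\lambda_i-\lambda_j)\prod_{i<j\text{ in }U'}(\lambda_i-\lambda_j)}{\prod_{i\in U,\,j\in U'}(\lambda_i+\lambda_j)} .
\]
In Cauchy's formula for $\det\big(x_i/(x_i+y_j)\big)$, let $x_0\to\infty$ and put $y_0=0$. With $U=\cI^\alpha\setminus\{0\}$ and $U'=\cJ^\alpha\setminus\{0\}$, this gives
\begin{equation}\label{cauchy}
\det\Gamma_{\cI^\alpha,\cJ^\alpha}=\kappa(U,U')\times\begin{cases}\prod_{i\in U}\lambda_i,&\alpha\notin Y,\\[2pt] \prod_{j\in U'}(-\lambda_j),&\alpha\in Y.\end{cases}
\end{equation}

\begin{Theorem}\label{thm:exp}
Let $\tau^\e_{X,Y}$ be the sum of $\omega^\e$ over all configurations with boundary $(X,Y)$. Then $\tau^\e_{\emptyset,\emptyset}=\tau^\e$, and wherever $\tau^\e\ne0$,
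\[
\det(w^\e)_{X,Y}=\tau^\e_{X,Y}/\tau^\e .
\]
\end{Theorem}

\begin{proof}
Order the pairs $(j,\alpha)$ first by $j$ and then by $\alpha$. Put $\hat F=\diag(1_N,2\e F)$, and let $\hat\Gamma$ be the Kronecker product of $\Gamma$ with $1_N$. Then
\[
\hat F\hat\Gamma=\begin{pmatrix}1&E^t\\2\e FE&\e M\end{pmatrix}.
\]
Keep only the rows $X$ and columns $Y$ of block $0$, and add the identity to the block $\e M$. By Schur's formula, the determinant of the resulting matrix is $\tau^\e\det(w^\e)_{X,Y}$.

Expanding in the added identity, the same determinant is the sum of the minors of $\hat F\hat\Gamma$ with rows $\cJ^*\cup(\{0\}\times X)$ and columns $\cJ=\cJ^*\cup(\{0\}\times Y)$. Here $\cJ^*$ runs over the subsets of $\{1,\dots,n\}\times[N]$. Apply the Cauchy--Binet formula to each minor, with intermediate index set $\cI$.

Since $\hat F$ is block diagonal, its minor vanishes unless $\cI_0=X$ and $|\cI_j|=|\cJ_j|$ for all $j$. In that case it equals $\prod_{j\ge1}\det(2\e f_j)_{\cJ_j,\cI_j}$. Reordering $\cI$ and $\cJ$ first by $\alpha$ makes $\hat\Gamma_{\cI,\cJ}$ block diagonal, at the cost of the sign $(-1)^{\cI}(-1)^{\cJ}$. Its determinant vanishes unless $|\cI^\alpha|=|\cJ^\alpha|$ for all $\alpha$. In that case we obtain \eqref{weight}.
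\end{proof}

For a fixed boundary, a monomial in the entries of the $c_j$ determines the configuration in which it occurs. In this sense the expansion is free of cancellation.

\begin{Remark}\label{rem:hirota}
For $N=1$, $\tau^+$ and $\tau^-$ are the functions $\tau$ and $\sigma$ of \eqref{hirota}. Proposition~\ref{prop:sol} is an algebraic identity, and in this case it says
\[
\tau\tau_{,lm}(\sigma_{,l}\sigma_{,m}-\delta\tau_{,l}\tau_{,m})=\sigma\sigma_{,lm}(\tau_{,l}\tau_{,m}-\delta\sigma_{,l}\sigma_{,m}).
\]
For generic $a,b,\lambda_j$, the polynomials $\tau,\tau_{,lm},\sigma,\sigma_{,lm}$ in $c_1,\dots,c_n$ are pairwise non-proportional. They are irreducible, since a factorization would split the variables and force an interaction factor to be $1$. So $\tau\tau_{,lm}$ divides $\tau_{,l}\tau_{,m}-\delta\sigma_{,l}\sigma_{,m}$. Comparing degrees in each $c_j$ shows that the quotient is constant, and at $c=0$ it is $1-\delta$. This proves \eqref{dsG}.
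\end{Remark}

\subsection{Noncommutative ultradiscrete sine-Gordon equation}\label{sec:ncud}

\subsubsection{$n$-soliton solution}

Put $D=\ud\delta$, $P_j=\ud p_j$ and $Q_j=\ud q_j$. For the configurations with boundary $(X,Y)$ define
\begin{equation}\label{Theta}
\Theta^\e_{X,Y}=\bigoplus_{(\cI,\cJ)}\ud\big((-1)^{\cI}(-1)^{\cJ}\e^{r_1+\dots+r_n}\big)\bigotimes_{j=1}^n\big(P_j^lQ_j^m\big)^{r_j}\ud\det(c_j)_{\cJ_j,\cI_j}\bigotimes_{\alpha=1}^N\ud\det\Gamma_{\cI^\alpha,\cJ^\alpha},
\end{equation}
and write $\Theta^\e=\Theta^\e_{\emptyset,\emptyset}$. The summands are the $\ud\omega^\e(\cI,\cJ)$. By \eqref{cauchy}, the last factor is an explicit product of powers of the $\ud\lambda_i$ and $\ud(\lambda_i\pm\lambda_j)$.

We call the data \emph{regular} if, at each lattice point and for each boundary, either all weights vanish or exactly one has the largest degree. Regularity is a general position condition. The next proposition uses a device familiar for degrees of determinants~\cite{Murota}, and its integer version extends the parity argument of~\cite{Kondo}.

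\begin{Proposition}\label{prop:reg}
\begin{itemize}
\item[\rm(i)] Take any data and replace $c_j^{\alpha\beta}$ by $e^{(\xi_{j\alpha}+\eta_{j\beta})s}c_j^{\alpha\beta}$. The new data are regular for all real $(\xi,\eta)$ outside a countable union of hyperplanes.
\item[\rm(ii)] If the degrees of all nonzero weights lie in $4^{nN}\Z$, the new data are regular when $\xi_{j\alpha},\eta_{j\beta}$ are the numbers $1,2,4,\dots,2^{2nN-1}$ in any order. All $\Theta^\e_{X,Y}$ then take values in $\uZ$.
\item[\rm(iii)] Let $c_j^{\alpha\beta}=\pm e^{\gamma_j^{\alpha\beta}s}$. For all real $\gamma$ outside a countable union of hyperplanes, the data are regular and $\ud\det(c_j)_{X,Y}=\det(\ud c_j)_{X,Y}$ for all $X,Y$.
\end{itemize}
\end{Proposition}

\begin{proof}
The replacement adds $\sum_{j\ge1}\big(\sum_{\alpha\in\cJ_j}\xi_{j\alpha}+\sum_{\beta\in\cI_j}\eta_{j\beta}\big)$ to $\deg\omega^\e(\cI,\cJ)$. Different configurations with the same boundary give different linear forms. So a tie between two nonzero weights at a given lattice point defines a hyperplane, which proves (i). In (ii), the binary digits of the degree modulo $4^{nN}$ determine the configuration.

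For (iii), expand the minors of the $c_j$ into monomials. Different monomials give different linear forms in $\gamma$, and each belongs to only one configuration with a given boundary. So generically there is no tie within a minor or between two weights.
\end{proof}

Part (i) preserves the ranks of the $c_j$. In case (iii), the amplitudes enter \eqref{Theta} only through the signed matrices $C_j=\ud c_j$. Below, $\alpha$ stands for $\{\alpha\}$ and $\alpha^c$ for $[N]\setminus\{\alpha\}$.

\begin{Theorem}\label{thm:main}
Let $n,N\ge1$ and let the data be regular. Then at every lattice point $\Theta^\pm$ are invertible, all $\Theta^\pm_{X,Y}$ are signed, and
\[
\ud\det(w^\e)_{X,Y}=\Theta^\e_{X,Y}/\Theta^\e .
\]
In particular, the limits of $w$, $v$, $w^{-1}$, $v^{-1}$ are the signed matrices
\begin{gather*}
W^{\alpha\beta}=\frac{\Theta^+_{\alpha,\beta}}{\Theta^+},\qquad V^{\alpha\beta}=\frac{\Theta^-_{\alpha,\beta}}{\Theta^-},\\
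\overline W^{\alpha\beta}=(\ominus0)^{\alpha+\beta}\frac{\Theta^+_{\beta^c,\alpha^c}}{\Theta^-},\qquad \overline V^{\alpha\beta}=(\ominus0)^{\alpha+\beta}\frac{\Theta^-_{\beta^c,\alpha^c}}{\Theta^+}.
\end{gather*}
The products $W\overline W$, $\overline WW$, $V\overline V$, $\overline VV$ balance the unit matrix, and
\begin{equation}\label{ext}
W_{,lm}\overline W_{,m}\ominus W_{,l}\overline W\oplus D\big(V_{,m}\overline W\ominus W_{,lm}\overline V_{,l}\big)\bals-\infty
\end{equation}
holds everywhere, as does the relation with $W$ and $V$ exchanged. Moreover, $(W,V)$ satisfies ncudsG wherever the inverses in \eqref{ncudsG} are defined.
\end{Theorem}

\begin{proof}
By regularity each sum \eqref{Theta} is signed, so it equals $\ud\tau^\e_{X,Y}$ by Lemma~\ref{lem:cover}. The empty configuration has weight $1$, so $\Theta^\e\ne-\infty$. Hence $\tau^\e\ne0$ everywhere, and Proposition~\ref{prop:sol} and Theorem~\ref{thm:exp} apply. This gives the limits of all minors. The formulas for $\overline W$ and $\overline V$ follow from Cramer's rule and $\det w^\e=\tau^{-\e}/\tau^\e$.

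Lemma~\ref{lem:cover}, applied to $ww^{-1}=1$ and its companions and to \eqref{ncdsG}, gives the balance relations. If $\det W$ is invertible, it equals $\ud\det w$ by the same lemma. Then $(\det W)^{-1}\adj W$ covers $w^{-1}$ entrywise, in the sense of Appendix~\ref{apd}, and likewise for $V$. So the left-hand side of \eqref{ncudsG} covers $0$ whenever it is defined.
\end{proof}

\subsubsection{Invertibility of the determinants}

\begin{Proposition}\label{prop:inv}
For regular data, $\det W$ and $\det V$ are invertible at every lattice point in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\deg\lambda_1=\dots=\deg\lambda_n$, with no further condition on the $c_j$;
\item[\rm(ii)] the diagonal entries of the $c_j$ are nonzero, and the degrees of the other entries are below a bound depending only on the diagonal entries and the $\lambda_j$.
\end{itemize}
In these cases $(W,V)$ solves ncudsG on all of $\Z^2$.
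\end{Proposition}

We first prove a lemma. It rests on the known relation between cycles and principal minors of a matrix; compare~\cite{LS}.

\begin{Lemma}\label{lem:cyc}
Let $g\in\Mat(N,\K)$ have nonzero diagonal entries, and suppose $\det g_{X,X}\sim\prod_{\alpha\in X}g^{\alpha\alpha}$ for every $X$. Then $\det(\ud g)=\bigotimes_\alpha\ud g^{\alpha\alpha}$.
\end{Lemma}

\begin{proof}
After dividing the rows, we may assume $g^{\alpha\alpha}=1$. Give the edge $\alpha\to\beta$, $\alpha\ne\beta$, the weight $\deg g^{\alpha\beta}$. It suffices to show that every cycle has negative weight.

Suppose instead that the largest mean weight of a cycle is $\mu\ge0$. Subtract $\mu$ from all edge weights, and let $h_\alpha$ be the largest weight of a path starting at $\alpha$, the empty path included. Multiplying $g^{\alpha\beta}$ by $e^{(h_\beta-h_\alpha)s}$ changes neither principal minors nor cycle weights, and makes all off-diagonal degrees at most $\mu$.

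The edges of degree exactly $\mu$ then contain a cycle. Take a shortest one, with vertex set $X$. It has no chord of degree $\mu$, since a chord would give a shorter cycle. If $\mu>0$, this cycle is the only term of $\det g_{X,X}$ of degree $|X|\mu$, and all other terms have lower degree. If $\mu=0$, the terms of degree $0$ are this cycle and the identity. Both cases contradict $\det g_{X,X}\sim1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
The configurations with boundary $(X,X)$ arise from those with empty boundary by adjoining $\{0\}\times X$ to both sets. This does not change $(-1)^{\cI}(-1)^{\cJ}$, because $|\cI^\beta|=|\cJ^\beta|$ for all $\beta$. By \eqref{cauchy}, it multiplies the weight by $\prod_{\alpha\in X}\rho_\alpha$, where
\[
\rho_\alpha=\prod_{j\in\cJ^\alpha}(-\lambda_j)\Big/\prod_{i\in\cI^\alpha}\lambda_i
\]
is computed from the configuration with empty boundary.

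In case (i), $\deg\rho_\alpha=0$ for every configuration. In case (ii), a configuration with $\cI\ne\cJ$ contains a non-principal minor of some $c_j$, and each term of that minor contains an off-diagonal entry. Compare it with $(\cI,\cI)$, which has the same $r_j$. The difference of degrees does not depend on $(l,m)$, and is negative once the off-diagonal entries are small enough. So only configurations with $\cI=\cJ$ can be maximal, and for them $\rho_\alpha=\pm1$.

In both cases the same configuration is maximal for all $X$. Hence $\det(w^\e)_{X,X}\sim\prod_{\alpha\in X}\rho_\alpha$, and Lemma~\ref{lem:cyc} applies.
\end{proof}

\subsubsection{Solitons with different velocities}

The solitons of~\cite{Kondo} have $P_j=0$ or $Q_j=0$, so they move along the lattice directions. Other velocities occur on a background which is linear in $m$. Take
\[
a=1,\qquad b=1-e^{-Ls},\qquad\lambda_j=1-e^{-K_js},\qquad K_1>\dots>K_n>L>0,
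\]
with regular amplitudes. Then $P_j=K_j$, $Q_j=L$ and $\ud(ab)=0$, and Proposition~\ref{prop:inv}(i) applies.

Multiplying $W$ and $V$ by $D^{-m}$ leaves the first two terms of \eqref{ncudsG} unchanged and multiplies the bracket by $D^{-1}$. So for any invertible $D$, in particular one with $\uabs{D}<0$, the pair $(D^{-m}W,D^{-m}V)$ solves ncudsG everywhere. Its $n$ phases $K_jl+Lm$ have different slopes.

\subsubsection{Collisions}

From now on $a=1$, $b=\delta$ and $d=\deg\delta<0$. We assume
\[
\lambda_j=\mu_j\quad(j\le n'),\qquad\lambda_j=\delta\mu_j\quad(j>n'),\qquad\deg\mu_j=0 .
\]
The first group has $q_j\sim1$ and the second has $p_j\sim1$. We call them $l$-solitons and $m$-solitons. By \eqref{pq}, every soliton with $\deg p_j\ne0$ or $\deg q_j\ne0$ is of one of these types.

Let $\kappa_\mu$ be $\kappa$ with the $\lambda_j$ replaced by the $\mu_j$. For $\nu\in\Z^N$ define
\[
\Phi_\nu(l)=\max\Big[\sum_{j\le n'}\big(r_jl\deg p_j+\deg\det(c_j)_{\cJ_j,\cI_j}\big)+\sum_\alpha\deg\kappa_\mu(\cI^\alpha,\cJ^\alpha)\Big].
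\]
The maximum is over $\cI,\cJ\subset\{1,\dots,n'\}\times[N]$ with $|\cI_j|=|\cJ_j|=r_j$ and $|\cI^\alpha|-|\cJ^\alpha|=\nu_\alpha$. An empty maximum is $-\infty$. Define $\Psi_\nu(m)$ in the same way from the $m$-solitons and the $q_j$. Neither function depends on $\delta$. The index $\nu$ plays the role of the charge in multicomponent $\tau$ functions~\cite{KvdL}.

Let $e_X\in\Z^N$ be the indicator vector of $X$, and put $\chi(\nu)=\frac12\sum_\alpha\nu_\alpha(\nu_\alpha-1)$. This is a nonnegative integer, and it vanishes exactly on $\{0,1\}^N$.

\begin{Theorem}\label{thm:sep}
For every boundary,
\begin{equation}\label{sep}
\uabs{\Theta^\e_{X,Y}}=\max_{\substack{\nu\in\Z^N\\ \nu_1+\dots+\nu_N=|X|}}\big[\Phi_{\nu-e_X}(l)+\Psi_{e_Y-\nu}(m)+d\,\chi(\nu)\big].
\end{equation}
For $X=Y=\emptyset$, $\nu$ runs over the root lattice $A_{N-1}$ and $\chi(\nu)=\frac12\|\nu\|^2$.
\end{Theorem}

\begin{proof}
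Fix $\alpha$. Let $i',i''$ be the numbers of $l$-solitons and $m$-solitons in $\cI^\alpha$, and let $j',j''$ be those in $\cJ^\alpha$. The condition $|\cI^\alpha|=|\cJ^\alpha|$ says that
\[
\nu_\alpha:=(e_X)_\alpha+i'-j'=(e_Y)_\alpha+j''-i'' .
\]
In \eqref{cauchy}, a factor $\lambda_i\pm\lambda_j$ with $i\le n'<j$ is asymptotic to $\mu_i$ and has degree $0$. The factors inside each group give the two functions $\kappa_\mu$, a product of $\pm\mu_j$'s, and a power of $\delta$. The exponent of $\delta$ is
\[
\binom{i''}{2}+\binom{j''}{2}-i''j''+\begin{cases}i'',&\alpha\notin Y,\\ j'',&\alpha\in Y.\end{cases}
\]
In both cases this equals $\frac12\nu_\alpha(\nu_\alpha-1)$. For fixed $\nu$, the two groups are chosen independently. Maximizing over each gives \eqref{sep}.
\end{proof}

Let $\Theta'_{X,Y}(l)$ and $W'(l)$ be given by the formulas for $\Theta^+_{X,Y}$ and $W$ with the $l$-solitons alone. Let $\Theta''_{X,Y}(m)$ and $W''(m)$ be those for the $m$-solitons alone.

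\begin{Corollary}\label{cor:coll}
Let the data be regular, and suppose that all minors of $c_j$ of order at most $\rank c_j$ are nonzero.
\begin{itemize}
\item[\rm(i)] There is $d_0$, depending only on the $\mu_j$ and $c_j$, such that $W=W'(l)W''(m)$ on all of $\Z^2$ whenever $d<d_0$. For $N=1$ this holds for every $d<0$.
\item[\rm(ii)] Suppose $\deg q_j>0$ for all $m$-solitons. Let $\Psi^\infty_\nu$ be $\Psi_\nu$ with the maximum restricted to $r_j=\rank c_j$. Then there is $m_0$ such that, for all $l$,
\[
\uabs{\Theta^\e}=\begin{cases}\Phi_0(l),&m\le-m_0,\\[2pt] \max_{\nu\in A_{N-1}}\big[\Phi_\nu(l)+\Psi^\infty_{-\nu}(m)+\tfrac d2\|\nu\|^2\big],&m\ge m_0 .\end{cases}
\]
\end{itemize}
\end{Corollary}

\begin{proof}
(i) For the moment, treat $\delta$ and the entries of the $f_j$ as independent variables. By the preceding proof, the coefficient $\prod_\alpha\det\Gamma_{\cI^\alpha,\cJ^\alpha}$ vanishes at $\delta=0$ to order $\chi(\nu)$. If $\chi(\nu)=0$, its actual value is asymptotic to its value at $\delta=0$.

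At $\delta=0$ we have $\Gamma_{ij}=1$ and $\Gamma_{ji}=0$ for $1\le i\le n'<j$. So $1+M$ is block triangular, and \eqref{w} gives $\tau^+=\tau'\tau''$ and $w=w'w''$, where primes again refer to the two groups. The products of minors belonging to different configurations are linearly independent, so these identities hold term by term. Hence the configurations with $\chi(\nu)=0$ contribute exactly $\Theta'\Theta''$ to $\Theta^+$, and exactly $\bigoplus_\gamma\Theta'_{\alpha,\gamma}\Theta''_{\gamma,\beta}$ to $\Theta^+_{\alpha,\beta}$. For $N=1$ there are no other configurations.

In general, take a configuration of nonzero weight with $|X|\le1$ and $\chi(\nu)\ge1$. We construct another with the same boundary and the same $r_j$, but with $\chi=0$.
\begin{itemize}
\item If $X=Y$, take $\cI_j=\cJ_j$ for all $j$.
\item If $X=\{\alpha\}$ and $Y=\{\beta\}$ with $\alpha\ne\beta$, then $0<r_j<N$ for some $j\ge1$. For this $j$ take $\cI_j=U\cup\{\beta\}$ and $\cJ_j=U\cup\{\alpha\}$ with $\alpha,\beta\notin U$. For all other $i\ge1$ take $\cI_i=\cJ_i$.
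\end{itemize}
The new weight is nonzero by hypothesis. The old degree minus the new one is $d\chi(\nu)$ plus a constant independent of $l$, $m$ and $\delta$. There are finitely many configurations, so for $d<d_0$ none with $\chi\ge1$ is ever maximal. This proves (i).

(ii) Compare a configuration of nonzero weight with one having $\cI=\cJ$, the same $r_j$ for the $l$-solitons, and $r_j=\rank c_j$ for the $m$-solitons. The difference of degrees is independent of $l$. It tends to $-\infty$ as $m\to\infty$, unless the $r_j$ of the $m$-solitons were already maximal. For $m\to-\infty$, use $r_j=0$ instead.
\end{proof}

All finite $\Psi^\infty_\nu$ are affine in $m$ with the same slope. So (ii) expresses the outgoing profile of the $l$-solitons through the functions $\Phi_\nu$, whereas the incoming profile involves only $\Phi_0$.

As an example, take $N\ge2$, one $l$-soliton with $\deg p_1=P>0$, and one $m$-soliton with $\deg q_2=Q>0$, both of rank one with nonzero entries. Put
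\[
t_j=\max_\alpha\deg c_j^{\alpha\alpha},\qquad K=\max_{\alpha\ne\beta}\deg\big(c_1^{\alpha\beta}c_2^{\beta\alpha}\big)-t_1-t_2 .
\]
Only $\nu=0$ and the roots contribute to \eqref{sep}, and we get
\[
\uabs{\Theta^\e}=\max\big[0,\ t_1+Pl,\ t_2+Qm,\ t_1+t_2+Pl+Qm+\Delta\big],\qquad\Delta=\max(0,K+d).
\]
The sign of $\ud\det w=\Theta^-/\Theta^+$ is $(\ominus0)^{r_1+r_2}$, evaluated on the maximal configuration. So the collision displaces the two kinks by $-\Delta/P$ in $l$ and by $-\Delta/Q$ in $m$. The number $\Delta$ is the ultradiscrete counterpart of the phase shift in~\cite{LN}. It becomes arbitrarily large when $c_1$ is conjugated by suitable diagonal matrices. By Corollary~\ref{cor:coll}(i), no such shift occurs for $N=1$.

\subsubsection{Time evolution}

Let $N=2$, and let $E_{\alpha\beta}$ be the matrix units. Take two $l$-solitons and one $m$-soliton with
\begin{gather*}
p_1=-p_2=q_3=e^{Ps},\qquad P>0,\\
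c_1=e^{\gamma_1s}E_{12},\qquad c_2=e^{\gamma_2s}E_{12},\qquad c_3=E_{21},\qquad\gamma_2<\gamma_1 .
\end{gather*}
Here $\deg(\mu_1-\mu_2)=-P$. With $\varrho=(-1,1)$, the finite $\Phi_\nu$ and $\Psi_\nu$ are
\[
\Phi_0=\Psi_0=0,\qquad\Phi_\varrho=\gamma_1+Pl,\qquad\Phi_{2\varrho}=\gamma_1+\gamma_2+2P(l-1),\qquad\Psi_{-\varrho}=Pm .
\]
Put $Z=\gamma_1+P(l+m)$, $Z'=\gamma_2+P(l+m-2)+2d$ and $x_+=\max(0,x)$.

A configuration containing soliton 2 but not soliton 1 is strictly dominated by the one with 1 in place of 2. Hence the data are regular if $Z$, $Z+d$, $Z+2d$ and $Z'$ never vanish on $\Z^2$. In that case \eqref{sep} gives
\begin{equation}\label{ex}
\big(\uabs{W^{\alpha\beta}}\big)=\big(\uabs{V^{\alpha\beta}}\big)=
\begin{pmatrix}Z_+&\gamma_1+Pl+Z'_+\\ Pm&(Z+2d)_+\end{pmatrix}-(Z+d)_+\begin{pmatrix}1&1\\1&1\end{pmatrix},
\end{equation}
in ordinary arithmetic.

\begin{Theorem}\label{thm:nondet}
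For $N=2$ and $D=-1$ there are two signed, $\uZ$-valued 3-soliton solutions of ncudsG, with $\det W$ and $\det V$ invertible everywhere, which coincide for $l+m\le2$ and differ at every point with $l+m\ge3$. Hence no rule, local or not, determines all signed multisoliton solutions from their past values.
\end{Theorem}

\begin{proof}
Take $\delta=e^{-s}$, $P=4$, $\gamma_1=3$ and $\gamma_2=\pm1$. Then
\[
Z=4(l+m)+3,\qquad Z'=4(l+m)-10+\gamma_2,
\]
and both sets of data are regular.

At each lattice point either $Z\le-1$ or $Z\ge3$, and in both cases \eqref{ex} gives $\uabs{W^{11}W^{22}}=0$. If $Z\le-1$, then $\uabs{W^{12}W^{21}}=Z<0$. If $Z\ge3$, then
\[
\uabs{W^{12}W^{21}}=\max(2-Z,\ \gamma_2-11)<0 .
\]
So $\det W$, and likewise $\det V$, is invertible. By Theorem~\ref{thm:main}, both pairs solve ncudsG.

For $l+m\le2$ we have $Z'<0$ for both values of $\gamma_2$. Then no maximal configuration contains soliton 2, and the two solutions agree, signs included. For $l+m\ge3$ we have $Z'>0$ for both values, and the two values of $\uabs{W^{12}}$ differ by $2$.
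\end{proof}

\begin{Remark}\label{rem:sharp}
Delete soliton 2, so that $Z'=-\infty$, and take $(d,P,\gamma_1)=(-2,4,1)$. This regular 2-soliton solution shows that two of the restrictions above are needed.

At $l+m=0$ we have $\uabs{W^{11}W^{22}}=1$, while $\deg\det w=0$. By Lemma~\ref{lem:cover}, $\det W$ is balanced there. Thus \eqref{ncudsG} is undefined, although \eqref{ext} holds.

For $l+m\ge1$ we have $\uabs{W^{11}}=2$, while $(W'W'')^{11}$ is signed with absolute value $Z\ge5$. So $W$ does not even balance $W'W''$. By Remark~\ref{rem:darboux}, $W'W''$ is the 2-soliton expression $G_1G_2^{-1}$ of~\cite{Kondo}. That expression therefore describes the limit only under a restriction on the amplitudes, such as the one in Corollary~\ref{cor:coll}(i).
\end{Remark}

\section{Conclusion and discussion}\label{sec:concl}

The signed solutions of the noncommutative ultradiscrete sine-Gordon equation now extend from $N=2$ and $n\le2$ to all $N$ and $n$, with a closed formula for every minor. The formula contains behaviour that the product solutions do not have: different velocities, nonzero phase shifts, and the failure of deterministic evolution. The last two come from the terms of \eqref{sep} with $\chi(\nu)>0$. For the commutative equation, the breather has a signed limit once it moves along a lattice direction, and any number of breathers and kinks can be superposed.

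We have not described the limits of non-regular data, where several configurations can tie and cancel. Proposition~\ref{prop:inv} gives only sufficient conditions for $\det W$ to be invertible everywhere. It also remains open whether adding finitely many fields, such as the $\Phi_\nu$ and $\Psi_\nu$, leads to a deterministic local evolution.

\appendix
\section{Symmetrized max-plus algebra and ultradiscretization}\label{apd}

We follow~\cite{BCOQ,DD,Kondo}. The algebra $\uR$ consists of $-\infty$ and three copies $x$, $\ominus x$, $x^\bullet$ of each real number $x$. These are called positive, negative and balanced, and each has absolute value $\uabs{\cdot}=x$. The element $-\infty$ also counts as balanced. The \emph{signed} elements are the positive and negative ones together with $-\infty$.

The product $\otimes$, often omitted, adds absolute values and multiplies signs. It is balanced if a factor is balanced. The sum $\oplus$ selects the summand of larger absolute value. At a tie, equal elements give that element and unequal elements give the balanced one. The unit is $0$, and the invertible elements are the signed ones other than $-\infty$. We write $X\bals Y$ if $X\ominus Y$ is balanced.

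The subset $\uZ$ consists of $-\infty$ and the elements with integer absolute value. The algebra $\uC$ consists of the expressions $X\oplus YI$ with $I^2=\ominus0$, and we write $X$ and $Y$ as $\uRe$ and $\uIm$. Matrix products, determinants and adjugates are given by the usual formulas.

Let $\K$ be the field of quotients of finite sums $\sum_k\mu_ke^{\gamma_ks}$ with real $\mu_k,\gamma_k$, considered for large $s$. We write $f\sim g$ if $f/g\to1$ as $s\to\infty$. Every nonzero $f\in\K$ satisfies $f\sim\mu e^{\gamma s}$ for a unique $\mu\ne0$ and a unique $\gamma$. We set $\deg f=\gamma$ and
\[
\ud f=\begin{cases}\gamma,&\mu>0,\\ \ominus\gamma,&\mu<0,\end{cases}\qquad\ud0=\deg0=-\infty .
\]
The map $\ud$ is multiplicative. It acts entrywise on matrices, and on real and imaginary parts in $\K(i)$.

We say that $X\in\uR$ \emph{covers} $x\in\K$ if either $X=\ud x$, or $X$ is balanced and $\uabs{X}\ge\deg x$. The following lemma is a standard form of the transfer principle; compare~\cite{AGG,DD}.

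\begin{Lemma}\label{lem:cover}
If $X$ covers $x$ and $Y$ covers $y$, then $X\oplus Y$, $XY$ and $\ominus X$ cover $x+y$, $xy$ and $-x$, respectively. A signed element covering $x$ equals $\ud x$. An element covering $0$ balances $-\infty$.
\end{Lemma}

\begin{proof}
Only the sum needs an argument. We always have $\deg(x+y)\le\uabs{X\oplus Y}$, which settles the case where $X\oplus Y$ is balanced. Otherwise, the summands of largest absolute value are signed and have the same sign. They are therefore exact limits, their leading coefficients cannot cancel, and $\ud(x+y)=X\oplus Y$.
\end{proof}

By induction, the lemma applies to any polynomial expression. It therefore applies entrywise to matrix products, determinants and adjugates, and to the real and imaginary parts of expressions over $\K(i)$.

\end{document}
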